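# Widom's formula for spectral projections of Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a spectral projection of a semiclassical Schrödinger operator on $\mathbb R^d$ or on a closed Riemannian manifold, and let $P$ be multiplication by the indicator of a set $\Lambda$ in the classically allowed region. We prove Widom's formula for $\operatorname{trace}f(QPQ)$. This establishes a conjecture of Deleporte and Lambert for test functions that vanish at $0$ and $1$ at a Hölder rate, and it gives the asymptotics of the entanglement entropy of an inhomogeneous Fermi gas. The set $\Lambda$ need only have finite perimeter, and we show that this condition is necessary. We also find the exact range of Hölder exponents for such sets, and obtain sharp Schatten–von Neumann estimates for $[P,Q]$.

**Contents**

1. Introduction
2. Sets of finite perimeter
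3. Schatten–von Neumann classes
4. The spectral function
5. Estimates of singular values
6. Local limits
7. Widom's formula. Sufficient conditions
8. Necessary conditions

## 1. Introduction

We study operators that localize simultaneously in space and in energy. Let $M$ be either $\mathbb R^d$ or a closed Riemannian manifold of dimension $d$, and let $V$ be a smooth real function on $M$. If $M=\mathbb R^d$, we assume that $V$ is constant or that $\liminf_{|x|\to\infty}V(x)>0$. Throughout, $\Lambda$ is a Borel set whose closure is a compact subset of $\{V<0\}$. For small $\hbar>0$, put
$$H=-\hbar^2\Delta+V,\qquad Q=1_{(-\infty,0]}(H),\qquad P=1_\Lambda,\qquad T=QPQ.$$
The operator $T$ is a positive contraction of trace class. The problem is to find the asymptotics of $\operatorname{trace}f(T)$ as $\hbar\to0$, when $f$ vanishes at $0$ and $1$.

Suppose first that $Q$ is a Fourier multiplier. For intervals the problem was solved by Landau and Widom [LW]. Widom [W] conjectured a formula in higher dimensions, and Sobolev proved it for smooth sets in [S1] and for piecewise smooth sets in [S2]. Gioev and Klich [GK] observed that the formula should describe the entanglement entropy of free fermions. This was proved by Leschke, Sobolev and Spitzer [LSS]. For results on rough sets in this setting, see [G], [MRS] and [KL].

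Less is known without translation invariance. Periodic operators on the line were treated in [PS], and compactly supported perturbations of the Laplacian in [MS]. For the operators considered here, the expected formula is
$$\operatorname{trace}f(T)=(2\pi\hbar)^{1-d}\log\frac1\hbar\,\left(\mathfrak W(\Lambda)\int_0^1\frac{f(t)}{t(1-t)}\,dt+o(1)\right),\tag{1.1}$$
where
$$\mathfrak W(\Lambda)=\frac{\omega_{d-1}}{2\pi^2}\int_{\partial^*\Lambda}|V|^{(d-1)/2}\,dS.$$
Here $\omega_k$ is the volume of the unit ball of $\mathbb R^k$, $\partial^*\Lambda$ is the reduced boundary, and $dS$ is the area measure.

Deleporte and Lambert [DL2] proved (1.1) for $f(t)=t(1-t)$ and smooth $\Lambda\subset\mathbb R^d$. They estimated the trace norm of $[P,Q]$ with an extra logarithmic factor, and conjectured (1.1) for general $f$. On the sphere, the case $f(t)=t(1-t)$ was treated for sets of finite perimeter in [LMO]. To our knowledge, (1.1) has remained open even for polynomials $f$ and smooth $\Lambda$.

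In § 7 we prove (1.1) for all Riemann integrable $f$ such that
$$|f(t)|\le\operatorname{const}\,\big(t(1-t)\big)^\alpha.\tag{1.2}$$
If $\Lambda$ is a Lipschitz domain, $\alpha$ may be any positive number. If $\Lambda$ is an arbitrary set of finite perimeter, $\alpha$ may be any positive number with $\alpha\ge1-1/d$. In particular, the formula for the von Neumann entropy holds for all sets of finite perimeter.

In § 8 we show that neither finite perimeter nor the bound $\alpha\ge1-1/d$ can be relaxed.

The proof rests on the estimates of singular values in § 5. These adapt the idea behind Theorem 5.1 of Aleksandrov and Peller [AP]. There a function is split at a dyadic frequency. The smooth part is controlled by a Lipschitz estimate, the remainder by its size, and the place of the cut depends on the singular value being estimated. We split $1_\Lambda$ in the same way. At distance $\varepsilon$ from the energy $0$ we cut at the length $\hbar/\varepsilon$, and we control the smooth part by its commutator with $H$. Each of the $\log_2(1/\hbar)$ dyadic energy scales then contributes $O(\hbar^{1-d})$. In § 6 we prepare the computation of these contributions by passing to a one-dimensional model.

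Dyadic decompositions in energy were used for commutator estimates in [FM]. The Mellin diagonalization of the model goes back to [LW], and the passage from polynomials to entropies through Schatten quasinorms follows [LSS]. Sections 2–4 contain preliminaries.

We do not treat sets that meet $\{V\ge0\}$, or test functions that fail (1.2) for every $\alpha>0$. Our Fermi surfaces are ellipsoids, so Sobolev's theorem for general Fourier multipliers is not a special case of our results.

## 2. Sets of finite perimeter

We write $|A|$ for the volume of $A$, and $kB$ for the ball concentric with $B$ of $k$ times its radius. We use only charts in which the metric $g$ has determinant $1$. They are obtained from any chart by replacing $x_1$ with $\int_0^{x_1}\sqrt{\det g}$. Put $G=g^{-1}$.

The set $\Lambda$ has *finite perimeter* if the gradient $D1_\Lambda$ is a finite measure. We need the following facts, see [AFP, Ch. 3].

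In a chart, $D1_\Lambda=\nu\,\mathcal H^{d-1}|_{\partial^*\Lambda}$, where $\nu$ is the Euclidean inner unit normal, and $dS=(\nu\cdot G\nu)^{1/2}d\mathcal H^{d-1}$. By De Giorgi's theorem, for $y\in\partial^*\Lambda$ the sets $(\Lambda-y)/\rho$ converge in $L^1_{\rm loc}$, as $\rho\to0$, to the half-space $\{X\cdot\nu(y)>0\}$. For small balls $B$,
$$\min\big(|B\cap\Lambda|,|B\setminus\Lambda|\big)^{1-1/d}\le\operatorname{const}|D1_\Lambda|(B).\tag{2.1}$$
For $d=1$ we read $0^0$ as $0$.

**Definition.** A number $\alpha\in(0,1]$ is *admissible* for $\Lambda$ if one of the following holds:

(i) $\Lambda$ has finite perimeter and $\alpha\ge1-1/d$;

(ii) the $\rho$-neighbourhood of $\partial\Lambda$ has volume $O(\rho)$ as $\rho\to0$.

Condition (ii) holds for Lipschitz domains, and it implies finite perimeter.

**Lemma 2.1.** *Let $\alpha$ be admissible. For every small $\rho$ there are a function $w\in C_c^\infty(M)$ and finitely many balls $B_i$ of radius $\rho$ with the following properties. The balls are centred within $4\rho$ of $\Lambda$ and cover $\Lambda\cup\operatorname{supp}w$. Moreover,*
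$$0\le w\le1,\qquad \rho|\nabla w|+\rho^2|\Delta w|\le\operatorname{const},$$
*and the sets $A_i=B_i\cap\{w\ne1_\Lambda\}$ satisfy*
$$\sum_i\big(\rho^{-d}|A_i|\big)^\alpha+\#\{i:\ \nabla w\not\equiv0\text{ on }B_i\}\le\operatorname{const}\rho^{1-d}.$$

**Proof.** Centre the balls at a maximal $\rho$-separated subset of $M$. Take a partition of unity $\{\varphi_i\}$ subordinate to $\{2B_i\}$, with $k$th derivatives $O(\rho^{-k})$ for $k\le2$. Let $c_i=1$ if $|B_i\cap\Lambda|>|B_i|/2$, and $c_i=0$ otherwise. Put
$$w=\sum c_i\varphi_i,\qquad\theta_i=\rho^{-d}\min\big(|4B_i\cap\Lambda|,|4B_i\setminus\Lambda|\big).$$

If $\varphi_k\not\equiv0$ on $B_i$, then $B_k\subset4B_i$. Hence there is a constant $c>0$ with the following property: if $\theta_i<c$, then on $B_i$ the function $w$ equals the value that $1_\Lambda$ takes on most of $4B_i$. The quantity to be estimated is therefore at most $\operatorname{const}\sum\theta_i^\alpha$.

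In case (i), inequality (2.1) gives $\theta_i^\alpha\le\operatorname{const}\rho^{1-d}|D1_\Lambda|(4B_i)$, and the balls $4B_i$ have bounded overlap. In case (ii), only $O(\rho^{1-d})$ of the $\theta_i$ are nonzero. Finally, discard the balls that do not meet $\Lambda\cup\operatorname{supp}w$. ■

## 3. Schatten–von Neumann classes

Let $s_i(Z)$, $i\ge0$, be the singular values of $Z$, and let $\|Z\|_q$ be its quasinorm in $\mathbf S_q$. We use Hölder's inequality and the Rotfel'd–McCarthy inequality (see [Mc])
$$\Big\|\sum Z_j\Big\|_q^q\le\sum\|Z_j\|_q^q,\qquad0<q\le1.\tag{3.1}$$
If the $Z_j$ have mutually orthogonal ranges, (3.1) holds for $0<q\le2$. To see this, apply it to $\sum Z_j^*Z_j$ with exponent $q/2$.

The next lemma is the standard solution of the Sylvester equation.

**Lemma 3.1.** *Let $E$ be self-adjoint, and let $I,J$ be Borel sets with $J\subset[c-l,c+l]$ and $\operatorname{dist}(c,I)\ge l'\ge2l>0$. Put*
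$$\mathcal S(C)=\sum_{n\ge0}(E-c)^{-n-1}1_I(E)\,C\,1_J(E)(E-c)^n.$$
*If $Z1_J(E)$ is bounded and takes values in the domain of $E$, then $1_I(E)Z1_J(E)=\mathcal S([E,Z])$. For every $q>0$,*
$$\|\mathcal S(C)\|_q\le c_q\,l'^{-1}\|1_I(E)C1_J(E)\|_q.$$

**Proof.** For $C=(E-c)Z-Z(E-c)$ the series telescopes. In general, the quasinorm of its $n$th term is at most $2^{-n}l'^{-1}\|1_I(E)C1_J(E)\|_q$. ■

## 4. The spectral function

In a chart, $H=p\cdot Gp+V$, where $p=-i\hbar\nabla$. Put $\mathcal E(x,\xi)=\xi\cdot G(x)\xi+V(x)$ and $\Pi_\lambda=1_{(-\infty,\lambda]}(H)$.

We use the classical pointwise Weyl law. It goes back to Hörmander [H]; for the semiclassical version see [I] and [DL1]. Its hypothesis, $\nabla_\xi\mathcal E\ne0$ on the energy surface, holds where $V<0$.

**Theorem 4.1 (known).** *Let $\mathcal C$ be a compact subset of $\{V<0\}$ contained in a chart. There is $\lambda_0>0$ such that for all multi-indices $\beta,\beta'$, uniformly in $x,z\in\mathcal C$ and $|\lambda|\le\lambda_0$,*
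$$\big(p^\beta\Pi_\lambda p^{\beta'}\big)(x,x)=(2\pi\hbar)^{-d}\int_{\mathcal E(x,\xi)\le\lambda}\xi^{\beta+\beta'}d\xi+O(\hbar^{1-d}),\tag{4.1}$$
$$Q(x,z)=(2\pi\hbar)^{-d}\int_{\mathcal E(x,\xi)\le0}e^{i(x-z)\cdot\xi/\hbar}d\xi+O\big(\hbar^{1-d}+\hbar^{-1-d}|x-z|^2\big).\tag{4.2}$$

Formula (4.2) is the off-diagonal law with its phase replaced by the linear part. We need it only in Theorem 8.1.

Put $\varepsilon_0=\max(1,-\inf V)$, so that $H\ge-\varepsilon_0$. On compact subsets of $\{V<0\}$,
$$1_{[-t,t]}(H)(x,x)\le\operatorname{const}\hbar^{-d}\,t(1+t)^d,\qquad t\ge\hbar.\tag{4.3}$$
For $t\le\lambda_0$ this follows from (4.1). For larger $t$, use $\Pi_t\le\exp\big(1-(H+\varepsilon_0)/(t+\varepsilon_0)\big)$ and domination by the heat kernel of $\Delta$.

From now on, an energy scale $\varepsilon\le\varepsilon_0$ comes with the notation
$$\rho=\hbar/\varepsilon,\qquad E=H/\varepsilon,\qquad F=1_{[-1,1]}(E).$$

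**Lemma 4.2.** *Let $0<q\le2$, and let $\mathcal C\subset\{V<0\}$ be compact. There is $\rho_0\in(0,1]$ with the following property. If $\rho\le\rho_0$, $B$ is a ball of radius $\rho$ centred in $\mathcal C$, and $A\subset2B$ is a Borel set, then*
$$\|1_AF\|_q^q\le\operatorname{const}\varepsilon^{1-d}\big(\rho^{-d}|A|\big)^{q/2},\qquad\|1_B\,\hbar\nabla F\|_q^q\le\operatorname{const}\varepsilon^{1-d}.$$

**Proof.** Take an even Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[-1,1]$ and $\operatorname{supp}\widehat\psi\subset[-1,1]$. Put $L=(H+\varepsilon_0)^{1/2}$ and
$$\Psi=\psi\big((L-\sqrt{\varepsilon_0})/\varepsilon\big)+\psi\big((L+\sqrt{\varepsilon_0})/\varepsilon\big).$$
Then $\Psi\ge F$. The operator $\Psi$ is a superposition of the operators $\cos tL$ with $|t|\le1/\varepsilon$. By finite propagation speed (see [CGT]), its kernel vanishes at distances greater than $\rho$.

The inequality $|L-\sqrt{\varepsilon_0}|\le2^k\varepsilon$ implies $|H|\le\operatorname{const}4^k\varepsilon$. Summing (4.3) over $k\ge0$ and using the decay of $\psi$, we get $\Psi^2(x,x)\le\operatorname{const}\hbar^{-d}\varepsilon$ in a fixed neighbourhood of $\mathcal C$. For subsets $A$ of this neighbourhood,
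$$\|1_A\Psi\|_2^2\le\operatorname{const}\varepsilon^{1-d}\rho^{-d}|A|.\tag{4.4}$$

For $A\subset2B$ we have
$$1_A\Psi^m=(1_A\Psi)(1_{3B}\Psi)\cdots(1_{(m+1)B}\Psi),$$
and $F$ is the product of $\Psi^m$ and a contraction. Hölder's inequality now gives the first estimate for $q=2/m$, provided $\rho_0$ is small. The other values of $q$ follow by logarithmic convexity.

Let $\zeta$ be a cutoff equal to $1$ on $B$, supported in $2B$, with $|\nabla\zeta|\le1/\rho$. The identity
$$\|\hbar\nabla(\zeta u)\|^2=\operatorname{Re}\big((H-V)u,\zeta^2u\big)+\|\hbar u\nabla\zeta\|^2$$
gives
$$|1_B\hbar\nabla F|^2\le|1_{2B}F\cdot HF|^2+\operatorname{const}|1_{2B}F|^2.$$
Since $\|HF\|\le\varepsilon_0$, the second estimate follows from the first and (3.1). ■

## 5. Estimates of singular values

Put $K=(1-Q)PQ$. Then $K^*K=T-T^2$ and $[P,Q]=K-K^*$.

Fix a sufficiently small $\rho_0$. Let $\varepsilon_j=2^{-j}\varepsilon_0$, and let $N$ be the largest $j$ with $\hbar/\varepsilon_j\le\rho_0$. Thus $N=\log_2(1/\hbar)+O(1)$. With $Q_j^+=1_{(0,\varepsilon_j]}(H)$ and $Q_j^-=1_{[-\varepsilon_j,0]}(H)$, we have
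$$K=K'+\sum_{j=0}^NK_j,\tag{5.1}$$
where
$$K'=1_{(\varepsilon_0,\infty)}(H)PQ,\qquad K_N=Q_N^+PQ_N^-,$$
$$K_j=Q_j^+PQ_j^--Q_{j+1}^+PQ_{j+1}^-\quad(j<N).$$
For $j<N$ and $\varepsilon=\varepsilon_j$, the operator $K_j$ is the sum of two blocks $1_I(E)P1_J(E)$, with
$$(I,J)=\big((\tfrac12,1],[-1,0]\big)\quad\text{and}\quad(I,J)=\big((0,\tfrac12],[-1,-\tfrac12)\big).\tag{5.2}$$
Lemma 3.1 applies to both pairs, with $c$ the midpoint of $J$.

**Theorem 5.1.** *Let $\alpha$ be admissible for $\Lambda$. Then*
$$\|K'\|_{2\alpha}^{2\alpha}\le\operatorname{const}\hbar^{1-d},\qquad\|K_j\|_\alpha^\alpha\le\operatorname{const}\hbar^{1-d}\quad(0\le j\le N).$$

**Proof.** Let $j<N$ and $\varepsilon=\varepsilon_j$. Apply Lemma 2.1 with $\rho=\hbar/\varepsilon$, and replace the balls by disjoint subsets with the same union when forming sums. By (3.1), Hölder's inequality and Lemma 4.2,
$$\|F(P-w)F\|_\alpha^\alpha\le\sum_i\|1_{A_i}F\|_{2\alpha}^{2\alpha}\le\operatorname{const}\varepsilon^{1-d}\rho^{1-d}=\operatorname{const}\hbar^{1-d}.$$
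On the other hand,
$$[E,w]=(\hbar\nabla)^*\rho\nabla w-\rho\nabla w\cdot\hbar\nabla.$$
Summing over the balls on which $\nabla w\not\equiv0$, we obtain
$$\|F[E,w]F\|_\alpha^\alpha\le\operatorname{const}\sum_i\|1_{B_i}F\|_{2\alpha}^\alpha\|1_{B_i}\hbar\nabla F\|_{2\alpha}^\alpha\le\operatorname{const}\hbar^{1-d}.$$
The estimate of $K_j$ now follows from Lemma 3.1 and the identity
$$1_I(E)P1_J(E)=1_I(E)(P-w)1_J(E)+\mathcal S([E,w]).$$

For $K'$ we use the same identity with $\varepsilon=\varepsilon_0$, $I=(1,\infty)$ and $J=[-1,0]$. Here we write $[E,w]=-2\rho\nabla w\cdot\hbar\nabla-\rho\hbar\Delta w$. The pieces of $(P-w)F$ over disjoint sets have orthogonal ranges, and so do those of $[E,w]F$. Hence (3.1) with $q=2\alpha$ and Lemmas 2.1 and 4.2 give
$$\|(P-w)F\|_{2\alpha}^{2\alpha}+\|[E,w]F\|_{2\alpha}^{2\alpha}\le\operatorname{const}\hbar^{1-d}.$$

Finally, for $\varepsilon=\varepsilon_N$ the set $\Lambda$ is covered by a bounded number of balls of radius $\rho$. Therefore $\|K_N\|_\alpha^\alpha\le\|PF\|_{2\alpha}^{2\alpha}\le\operatorname{const}\hbar^{1-d}$. ■

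**Theorem 5.2.** *Let $\alpha$ be admissible for $\Lambda$. For $0<\eta\le1$,*
$$\sum_i\min\big(s_i(K),\eta\big)^{2\alpha}\le\operatorname{const}\hbar^{1-d}\Big(1+\eta^\alpha\log\frac1\hbar\Big).$$
*In particular, $\|[P,Q]\|_{2\alpha}^{2\alpha}\le\operatorname{const}\hbar^{1-d}\log(1/\hbar)$.*

**Proof.** Put $K''=\sum K_j$. By Theorem 5.1 and (3.1), $\|K''\|_\alpha^\alpha\le\operatorname{const}\hbar^{1-d}\log(1/\hbar)$. It remains to use the inequalities
$$s_{2i}(K)\le s_i(K')+s_i(K''),\qquad\min(a+b,\eta)^{2\alpha}\le4(a^{2\alpha}+\eta^\alpha b^\alpha).\quad■$$

## 6. Local limits

Fix a chart and a point $y$ in it with $V(y)<0$. All limits in this section are taken along a sequence of pairs $(\hbar,\varepsilon)$ such that $\varepsilon\to0$ and $\rho\to0$. Put
$$X=\frac{x-y}\rho,\qquad\Sigma=\{\xi:\mathcal E(y,\xi)=0\},\qquad v=v(\xi)=2G(y)\xi.$$
Let $\sigma$ be $(2\pi)^{-d}|v|^{-1}$ times Euclidean area on $\Sigma$. We equip $\mathbf S_2$ with the norm $|||Z|||=\varepsilon^{(d-1)/2}\|Z\|_2$.

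The model space is $\mathcal K=L^2(\mathbb R^d\times\Sigma\times\mathbb R,\ dX\,d\sigma(\xi)\,de)$. Let $\mathcal D$ be the algebraic tensor product of $C_c^\infty(\mathbb R^d)$, the polynomials in $\xi$, and the compactly supported piecewise $C^1$ functions of $e$. Its image in $\mathcal K$ is dense. Define
$$\mathcal J(a\otimes b\otimes\chi)=a(X)b(p)\chi(E).$$

Integrate (4.1) against $d\chi(\lambda/\varepsilon)$. Since $\hbar/\varepsilon\to0$, we obtain, uniformly for bounded $X$,
$$\varepsilon^{-1}\hbar^d\big(b(p)\chi(E)b'(p)\big)(x,x)\to\int\chi\,de\int_\Sigma bb'\,d\sigma.$$
Consequently, $|||\mathcal Jk|||\to\|k\|_{\mathcal K}$ for $k\in\mathcal D$. Moreover, for measurable $a$ supported in a fixed ball,
$$|||a(X)b(p)\chi(E)|||\le\operatorname{const}\|a\|_{L^2},\tag{6.1}$$
with a constant independent of $a$.

**Definition.** For a sequence $Z$ in $\mathbf S_2$ and $k\in\mathcal K$, we write $Z\to k$ if for every $\eta>0$ there is $k'\in\mathcal D$ such that
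$$\|k-k'\|<\eta,\qquad\limsup|||Z-\mathcal Jk'|||<\eta.$$
For a uniformly bounded sequence of operators $A$ on $L^2(M)$ and a bounded operator $\mathbf A$ on $\mathcal K$, we write $A\to\mathbf A$ if $Z\to k$ implies $AZ\to\mathbf Ak$.

Inner products of convergent sequences converge. Convergence of operators is preserved by sums, products and uniform approximation. To verify it, it suffices to find, for each $k$ in a dense set, one sequence $Z\to k$ with $AZ\to\mathbf Ak$.

Consider on $\mathcal K$ the operator $\mathbf E=e-iv\cdot\nabla_X$. The Fourier transform in $X$ turns it into multiplication by $e+v\cdot\theta$. Hence it is self-adjoint and has no eigenvalues. The space $\mathcal D$ is a core for it, because $\mathcal D$ is dense in $H^1(\mathbb R^d)\otimes L^2(\sigma)\otimes L^2((1+e^2)de)$.

**Lemma 6.1.** *If $f$ is bounded and has finitely many discontinuities, then $f(E)\to f(\mathbf E)$. If the indicators of $(\Lambda-y)/\rho$ converge in $L^1_{\rm loc}$ to a function $\mathbf P(X)$, then $P\to\mathbf P$.*

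**Proof.** The second assertion follows from (6.1).

For the first, note that $[p,a(X)]=-i\varepsilon(\nabla a)(X)$, and that $[H,b(p)]$ is $\hbar$ times a polynomial in $p$ with locally bounded coefficients. Therefore
$$[E,a(X)b(p)]=-i(\nabla a)(X)\cdot v(p)\,b(p)+\sum_\beta c_\beta(x)p^\beta.\tag{6.2}$$
The sum is finite, the $c_\beta$ are supported where $X$ is bounded, and $\sup|c_\beta|=O(\rho+\varepsilon)$.

By (6.1), $E\mathcal Jk\to\mathbf Ek$ for $k\in\mathcal D$. Since $(\mathbf E\pm i)\mathcal D$ is dense, $(E\pm i)^{-1}\to(\mathbf E\pm i)^{-1}$. The Stone–Weierstrass theorem gives the assertion for $f\in C_0(\mathbb R)$.

In the general case, test on $Z=f_1(E)\mathcal Jk$, where $f_1\in C_c(\mathbb R)$ vanishes near the discontinuities of $f$. The vectors $f_1(\mathbf E)k$ span a dense set, since $\mathbf E$ has no eigenvalues. ■

Fix an integer $m\ge0$, and put
$$Y=T^mK^*,\qquad W=\chi_1(E)Y\chi_2(E),$$
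where $\chi_1,\chi_2$ are bounded, piecewise continuous, and supported in $[-1,1]$. Both operators are built from $P$ and functions of $E$. Let $Y_\pm$ and $W_\pm$ be the operators on $L^2(\mathbb R,ds)$ obtained by replacing $E$ with $D=-i\,d/ds$, and $P$ with $P_\pm=1_{\{\pm s>0\}}$.

Given a unit vector $\nu$, let $a^\flat(t)$ be the integral of $a$ over the hyperplane $\{X\cdot\nu=t\}$.

**Lemma 6.2.** *Let $U=a(X)b(p)$, where either $a\in C_c^\infty$ and $b$ is a polynomial, or $a\in L^1$ has compact support and $b=1$. If $y\in\partial^*\Lambda$ has inner normal $\nu$, then*
$$\varepsilon^{d-1}\operatorname{trace}(W\,FUF)\to2\pi\int_\Sigma b(\xi)\,|v\cdot\nu|\operatorname{trace}\Big(W_\pm\,a^\flat\big((v\cdot\nu)s\big)\Big)\,d\sigma(\xi),$$
*where $\pm$ is the sign of $v\cdot\nu$. If $\Lambda$ has density $0$ or $1$ at $y$, the limit is $0$.*

**Proof.** By (4.3),
$$\varepsilon^{d-1}\|Fa(X)F\|_1\le\operatorname{const}\|a\|_{L^1}.\tag{6.3}$$
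The claimed limit is also continuous in $a\in L^1$. So we may assume that $a$ is smooth.

Take a real $a_0\in C_c^\infty$ equal to $1$ near $\operatorname{supp}a$. Then $U=Ua_0(X)$, and the quantity in question is the normalized inner product
$$\big\langle WFU,\ Fa_0(X)\big\rangle.$$

Put $F_R=1_{[-R,R]}(E)$, where $R\ge2$. The operator $U^*$ is a finite sum of operators of the same type as $U$, with bounded scalar factors. So (6.1) and (6.2) show that $|||[E,U^*]F|||$ is bounded. By Lemma 3.1,
$$|||FU(1-F_R)|||\le\operatorname{const}/R.$$
Up to an error $O(1/R)$, our inner product therefore equals $\langle WUF_R,a_0(X)F_R\rangle$. By Lemma 6.1, this converges to
$$\big\langle\mathbf W(a\otimes b\otimes1_{[-R,R]}),\ a_0\otimes1\otimes1_{[-R,R]}\big\rangle_{\mathcal K},\tag{6.4}$$
where $\mathbf W$ is built from $\mathbf P$ and $\mathbf E$. If the density at $y$ is $0$ or $1$, then $\mathbf P$ is scalar. In that case $K^*\to0$, and so $\mathbf W=0$.

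Let $y\in\partial^*\Lambda$. For $\sigma$-almost all $\xi$ we have $v\cdot\nu\ne0$. Write $X=z+sv$ with $z\perp\nu$, so that $dX=|v\cdot\nu|\,dz\,ds$. On each such line,
$$\mathbf P=P_\pm,\qquad\mathbf E=e^{-ies}De^{ies},\qquad\mathbf W=e^{-ies}W_\pm e^{ies}.$$

Let $a_z$ and $a_{0,z}$ be the restrictions of $a$ and $a_0$ to the line. The operators $1_{[-1,1]}(D)a_z$ and $1_{[-1,1]}(D)a_{0,z}$ are Hilbert–Schmidt. By Plancherel's theorem,
$$\int_{\mathbb R}\big(W_\pm e^{ies}a_z,\ e^{ies}a_{0,z}\big)\,de=2\pi\operatorname{trace}(W_\pm a_z).$$
By the Cauchy–Schwarz inequality, the integral converges absolutely with respect to $|v\cdot\nu|\,de\,dz\,d\sigma$. It remains to let $R\to\infty$ in (6.4), and to observe that $\int a_z(s)\,dz=a^\flat((v\cdot\nu)s)$. ■

## 7. Widom's formula. Sufficient conditions

We begin with the model. Let $K_\pm^\circ$ be the sum of the operators $1_I(D)P_\pm1_J(D)$ over the two pairs (5.2). It belongs to $\mathbf S_1$. Indeed, $P_\pm$ is the sum of an integrable function and a smooth function with integrable derivative, and Lemma 3.1 applies to the latter.

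**Lemma 7.1.** *We have* $\operatorname{trace}(K_\pm^\circ Y_\pm)=\dfrac{\log2}{4\pi^2(m+1)}$.

**Proof.** In the spectral representation of $D$, the kernel of $P_\pm$ is
$$\tfrac12\delta(\lambda-\lambda')\pm\frac1{2\pi i}\,\mathrm{p.v.}\frac1{\lambda-\lambda'}.$$
Make the unitary change of variable $|\lambda|=e^x$ on each half-line. The model of $K$ becomes convolution with $k(x)=\pm\big(4\pi i\cosh(x/2)\big)^{-1}$. The model of $T$ becomes the Fourier multiplier
$$t(\omega)=\tfrac12(1\pm\tanh\pi\omega).$$
We have $|\widehat k|^2=t(1-t)$ and $|dt|=2\pi t(1-t)\,d\omega$.

The kernel of $K_\pm^\circ$ is $k(x-x')$, restricted to the set $-\log2<\max(x,x')\le0$. For each value of $x-x'$, this leaves an interval of length $\log2$. The operator $Y_\pm^*$ is convolution with the bounded square integrable function whose Fourier transform is $\widehat k\,t^m$. Integrating the product of the kernels and using Plancherel's theorem, we obtain
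$$\operatorname{trace}(K_\pm^\circ Y_\pm)=\frac{\log2}{2\pi}\int_{\mathbb R}|\widehat k|^2t^m\,d\omega=\frac{\log2}{4\pi^2}\int_0^1t^m\,dt.\quad■$$

**Theorem 7.2.** *If $\Lambda$ has finite perimeter, then (1.1) holds for $f(t)=t^{m+1}(1-t)$, $m\ge0$.*

**Proof.** We have $\operatorname{trace}f(T)=\operatorname{trace}(KY)$, and we use (5.1). Since $K^*K'=K'^*K'$, Theorem 5.1 with $\alpha=1$ shows that $\operatorname{trace}(K'Y)$ and all the numbers $\operatorname{trace}(K_jY)$ are $O(\hbar^{1-d})$. Also $N=\log_2(1/\hbar)+O(1)$. It therefore suffices to prove that
$$(2\pi\hbar)^{d-1}\operatorname{trace}(K_jY)\to\mathfrak W(\Lambda)\frac{\log2}{m+1}\tag{7.1}$$
along every sequence with $j\to\infty$ and $N-j\to\infty$. For $\varepsilon=\varepsilon_j$ these are the conditions of § 6.

By a partition of unity, $1_\Lambda$ is a finite sum of functions $u=\zeta1_\Lambda$, where $\zeta\ge0$ is smooth and supported in a chart inside $\{V<0\}$. Fix one of them, and write $Du=\nu|Du|$ with $|\nu|=1$. Then
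$$|Du|=\zeta\,\mathcal H^{d-1}|_{\partial^*\Lambda}+1_\Lambda|\nabla\zeta|\,dx,$$
and $\nu$ is the inner normal almost everywhere with respect to the first summand.

Take $\phi\in C_c^\infty(\mathbb R^d)$ with $\int\phi=1$, and put
$$\Gamma(X)=\int_0^1t^{-d-1}X\phi(X/t)\,dt.$$
This vector field is integrable, has compact support, and satisfies $\operatorname{div}\Gamma=\delta-\phi$. Let $w=u*\rho^{-d}\phi(\cdot/\rho)$. With $X=(x-y)/\rho$ and $\nu=\nu(y)$, we have
$$u-w=\rho^{1-d}\int\nu\cdot\Gamma(X)\,d|Du|(y),\qquad[E,w]=\rho^{1-d}\int C_y\,d|Du|(y),$$
where $C_y=-i\big(p\cdot G\nu\,\phi(X)+\phi(X)\,\nu\cdot Gp\big)$.

For each pair (5.2), Lemma 3.1 gives
$$\hbar^{d-1}\operatorname{trace}\big(1_I(E)u1_J(E)Y\big)=\int\varepsilon^{d-1}\operatorname{trace}(\kappa_yY)\,d|Du|(y),\tag{7.2}$$
where
$$\kappa_y=1_I(E)\,\nu\cdot\Gamma(X)\,1_J(E)+\mathcal S(C_y).$$
By (6.3) and Lemma 4.2, $\varepsilon^{d-1}\|\kappa_y\|_1$ is bounded uniformly in $y$. So we may pass to the limit under the integral sign.

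Fix $y$. The operator $C_y$ differs from $-i\phi(X)\,\nu\cdot v(p)$ by a first-order operator in $p$ whose coefficients are $O(\rho+\varepsilon)$ and are supported where $X$ is bounded. By Lemma 4.2, this difference does not affect the limit. The series defining $\mathcal S$ converges geometrically, so Lemma 6.2 can be applied term by term. The limit is $0$ at points of density $0$ or $1$, and hence for Lebesgue almost all $y$.

Let $y\in\partial^*\Lambda$, and put $\Theta(t)=\int_{-\infty}^t\phi^\flat$. Since $\operatorname{div}\Gamma=\delta-\phi$,
$$(\nu\cdot\Gamma)^\flat=1_{(0,\infty)}-\Theta.$$
Writing $\Theta_v(s)=\Theta((v\cdot\nu)s)$, we also have
$$-i(v\cdot\nu)\,\phi^\flat((v\cdot\nu)s)=[D,\Theta_v].$$
Thus, in the formula of Lemma 6.2, the operator $\kappa_y$ is replaced by
$$1_I(D)(P_\pm-\Theta_v)1_J(D)+\mathcal S([D,\Theta_v])=1_I(D)P_\pm1_J(D),$$
where $\mathcal S$ is now formed with $D$. By Lemma 7.1, the sum of the two integrands in (7.2) tends to
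$$\frac{\log2}{4\pi^2(m+1)}\cdot2\pi\int_\Sigma|v\cdot\nu|\,d\sigma.$$

The vector $v$ is normal to $\Sigma$. So $(2\pi)^d\int_\Sigma|v\cdot\nu|\,d\sigma$ is twice the $(d-1)$-dimensional volume of the projection of the ellipsoid $\{\xi\cdot G(y)\xi\le|V(y)|\}$ onto $\nu^\perp$. Since $\det G=1$, that volume equals
$$\omega_{d-1}|V(y)|^{(d-1)/2}\big(\nu\cdot G(y)\nu\big)^{1/2}.$$
Integrating against $\zeta\,d\mathcal H^{d-1}$ and summing over the partition of unity, we obtain (7.1). ■

The following theorem is the main result of the paper.

**Theorem 7.3.** *Let $\alpha$ be admissible for $\Lambda$, and let $f$ be a Riemann integrable function on $[0,1]$ that satisfies (1.2). Then (1.1) holds.*

**Proof.** Let $t_i$ be the nonzero eigenvalues of $T$, and put $\mathcal N=(2\pi\hbar)^{1-d}\log(1/\hbar)$. By Theorem 7.2, the moments of the positive measures
$$\mathcal N^{-1}\sum_it_i(1-t_i)\,\delta_{t_i}$$
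converge to those of $\mathfrak W(\Lambda)\,dt$ on $[0,1]$. So the measures converge weakly. This proves (1.1) for the function $f\cdot1_{\{t(1-t)>\eta^2\}}$, for every $\eta>0$.

The nonzero numbers $t_i(1-t_i)$ are the squares of the nonzero singular values of $K$. By Theorem 5.2,
$$\limsup_{\hbar\to0}\ \mathcal N^{-1}\sum_{t_i(1-t_i)\le\eta^2}|f(t_i)|\le\operatorname{const}\eta^\alpha.$$
It remains to let $\eta\to0$. ■

If $f(1)\ne0$, we can apply the theorem to $f(t)-tf(1)$, provided this function satisfies (1.2). This adds the term $f(1)\operatorname{trace}T$, and by (4.1),
$$\operatorname{trace}T=(2\pi\hbar)^{-d}\omega_d\int_\Lambda|V|^{d/2}+O(\hbar^{1-d}).$$

**Corollary 7.4.** *Let $\Lambda$ have finite perimeter, and let $0<a<b<1$. The number of eigenvalues of $T$ in $(a,b)$ is*
$$(2\pi\hbar)^{1-d}\log\frac1\hbar\,\Big(\mathfrak W(\Lambda)\log\frac{b(1-a)}{a(1-b)}+o(1)\Big).$$

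The Rényi entanglement entropy of order $\gamma>0$ is $\operatorname{trace}h_\gamma(T)$, where
$$h_\gamma(t)=\frac{\log(t^\gamma+(1-t)^\gamma)}{1-\gamma},\qquad h_1(t)=-t\log t-(1-t)\log(1-t).$$
The order $\gamma=1$ gives the von Neumann entropy. It is known that $\int_0^1h_\gamma(t)\big(t(1-t)\big)^{-1}dt=\pi^2(1+\gamma)/(6\gamma)$, see [LSS]. Hence Theorem 7.3 gives the following.

**Corollary 7.5.** *Suppose that $\Lambda$ is a Lipschitz domain and $\gamma>0$, or that $\Lambda$ has finite perimeter, $\gamma>0$ and $\gamma\ge1-1/d$. Then*
$$\lim_{\hbar\to0}\frac{\operatorname{trace}h_\gamma(T)}{(2\pi\hbar)^{1-d}\log(1/\hbar)}=\frac{1+\gamma}{12\gamma}\,\omega_{d-1}\int_{\partial^*\Lambda}|V|^{(d-1)/2}\,dS.$$

## 8. Necessary conditions

Since $h_1(t)\ge t(1-t)$, the next theorem and Corollary 7.5 show that the von Neumann entropy is $O(\hbar^{1-d}\log(1/\hbar))$ if and only if $\Lambda$ has finite perimeter. The last step of the proof is the mollification argument of [BBM].

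**Theorem 8.1.** *If $\operatorname{trace}(T-T^2)=O(\hbar^{1-d}\log(1/\hbar))$ along some sequence $\hbar\to0$, then $\Lambda$ has finite perimeter.*

**Proof.** Put $u=1_\Lambda$. Then
$$2\operatorname{trace}(T-T^2)=\|[P,Q]\|_2^2=\iint|u(x)-u(z)|\,|Q(x,z)|^2\,dx\,dz.$$
It suffices to prove that $u$ has bounded variation on every small coordinate ball $O$ with closure in $\{V<0\}$.

Put $t=|V(x)|^{1/2}\big((x-z)\cdot g(x)(x-z)\big)^{1/2}/\hbar$. By the asymptotics of Bessel functions, the integral in (4.2) equals
$$c(x)\,t^{-(d+1)/2}\Big(\cos\big(t-\pi(d+1)/4\big)+O(1/t)\Big),$$
where $c$ is positive and continuous.

Let $\kappa=1/(2d+12)$ and $\hbar^{1-\kappa}\le\rho\le\hbar^{1-2\kappa}$. For $\rho\le|x-z|\le8\rho$, the remainder in (4.2) is $o(\hbar^{-d}t^{-(d+1)/2})$. Hence, given $\eta>0$, there is $c_\eta>0$ such that for small $\hbar$ and all $x$ near $O$,
$$|Q(x,z)|^2\ge c_\eta\hbar^{1-d}\rho^{-d-1}$$
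for all $z$ in this annulus outside a set of measure $\eta\rho^d$.

Fix a small $\eta$. If $|x-x'|<\rho$, the points $z$ that lie in both annuli and satisfy this bound for both $x$ and $x'$ form a set of measure at least $\operatorname{const}\rho^d$. Integrate the inequality
$$|u(x)-u(x')|\le|u(x)-u(z)|+|u(x')-u(z)|$$
over such $z$, and then over $x$ and $x'$. This gives
$$\rho^{-d-1}\int_O\int_{|x'-x|<\rho}|u(x)-u(x')|\,dx'\,dx\le\operatorname{const}\hbar^{d-1}\iint_{\rho\le|x-z|\le8\rho}|u(x)-u(z)|\,|Q(x,z)|^2\,dx\,dz.$$

The number of dyadic $\rho$ in our range is comparable to $\log(1/\hbar)$, and the regions on the right have bounded overlap. So the left-hand side is bounded along some sequence $\rho\to0$. Up to a constant, it dominates the $L^1(O)$ norm of the gradient of a mollification of $u$ at scale $\rho$. Thus $u$ has bounded variation on $O$. ■

**Theorem 8.2.** *Let $0<\alpha<1-1/d$, and suppose that $\{V<0\}$ is nonempty. There is an open set $\Lambda$ of finite perimeter, with compact closure in $\{V<0\}$, such that*
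$$\limsup_{\hbar\to0}\frac{\operatorname{trace}(T-T^2)^\alpha}{\hbar^{1-d}\log(1/\hbar)}=\infty.$$

**Proof.** The numerator equals $\|K\|_{2\alpha}^{2\alpha}$. We write $K(\Lambda)$ to indicate the set.

Choose disjoint small balls $O_n$ in a fixed compact subset of $\{V<0\}$. Given $n$ and $\hbar$, put
$$\varepsilon=\varepsilon_0,\qquad\rho=\hbar/\varepsilon_0,\qquad\tau=\big(\hbar/\log(1/\hbar)\big)^{1/(d-1)}.$$
Let $\Lambda_n$ be the union of the open balls of radius $\tau\rho$ centred at a maximal $\rho$-separated subset of $\frac12O_n$. Its perimeter is $O(\tau^{d-1}/\hbar)$, and its volume is comparable to $\tau^d$. Both tend to $0$ with $\hbar$. Here and in the next paragraph the constants may depend on $n$.

Put $T_n=Q1_{\Lambda_n}Q$. By (4.1), $\operatorname{trace}T_n\ge\operatorname{const}\hbar^{-d}\tau^d$. Apply (4.4) to each small ball, and use that the kernel of $\Psi$ vanishes at distances greater than $\rho$. This gives
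$$\|T_n\|\le\|1_{\Lambda_n}\Psi\|^2\le\operatorname{const}\tau^d.$$
Consequently, for small $\hbar$,
$$\|K(\Lambda_n)\|_{2\alpha}^{2\alpha}\ge\tfrac12\|T_n\|^{\alpha-1}\operatorname{trace}T_n\ge\operatorname{const}\hbar^{-d}\tau^{d\alpha}.$$
Since $d\alpha<d-1$, the ratio of the right-hand side to $\hbar^{1-d}\log(1/\hbar)$ tends to infinity.

We now choose $\hbar_n\to0$, and with it $\Lambda_n$, by induction. The set $\Lambda_1\cup\dots\cup\Lambda_{n-1}$ is a finite union of balls. By Theorem 5.2,
$$\|K(\Lambda_1\cup\dots\cup\Lambda_{n-1})\|_{2\alpha}^{2\alpha}\le c_n\hbar^{1-d}\log(1/\hbar)$$
for some $c_n\ge1$ and all small $\hbar$. Take $\hbar_n$ so small that this bound applies and the following conditions hold:

(a) $\|K(\Lambda_n)\|_{2\alpha}^{2\alpha}\ge nc_n\hbar^{1-d}\log(1/\hbar)$ at $\hbar=\hbar_n$;

(b) the perimeter of $\Lambda_n$ is at most $2^{-n}$;

(c) $\|1_{\Lambda_n}Q\|_{2\alpha}^{2\alpha}\le2^{-n}$ at $\hbar=\hbar_1,\dots,\hbar_{n-1}$.

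Condition (c) can be met by Lemma 4.2, because the volume of $\Lambda_n$ can be made arbitrarily small.

The set $\Lambda=\bigcup\Lambda_n$ has finite perimeter by (b). At $\hbar=\hbar_n$, condition (c) and (3.1) give $\|K(\bigcup_{k>n}\Lambda_k)\|_{2\alpha}^{2\alpha}\le1$. Since $K$ is additive in the set, (a) and the quasi-triangle inequality show that the ratio in the statement tends to infinity along $\hbar_n$. ■
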